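# Decision-making with peak memory: Exact returns and the optimal level of noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent who remembers only the best utility obtained from each of two choices can become trapped in the worse one. For exponential utilities with rates $\lambda^+>\lambda^-$, Mitsokapas and Harris argued that returns are highest at noise $T=1/\lambda^+$, using an approximation that replaces the remembered maxima by their typical values. We solve the model without this approximation. We obtain the trapping probability in closed form and the leading asymptotics, with constants, of the expected number of wrong choices at every level of noise. At $T=1/\lambda^+$ this number grows faster than $\sqrt t$. It stays bounded exactly when $1/\lambda^+<T<1/\lambda^-$, and its limit is then a hypergeometric function. We prove that this limit is strictly log-convex in $\ln T$. The optimal noise therefore converges to a unique value strictly inside the interval. The result extends to any number of choices.

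## 1. Introduction

According to the peak-end rule, the memory of an experience is dominated by its most intense moment and its ending [1]. Harris [2] turned the peak part of this rule into a model of repeated decisions, in which each choice is weighted by the largest utility it has delivered so far. A choice that is made more often has more chances to set a record, so the agent may end up making only that choice. Other forms of memory lead to similar trapping [3].

Mitsokapas and Harris [4] considered two choices with different utility distributions. They analysed a *simplified model*, in which each remembered maximum is replaced by its characteristic largest value. For exponential utilities, heuristic arguments gave three noise regimes and an optimal noise $T=1/\lambda^+$, where $1/\lambda^+$ is the smaller mean utility. Their evidence for the *real model*, in which the maxima fluctuate, came from simulations.

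The simplified model is a Pólya urn with deterministic feedback. Such urns have a rigorous theory based on Rubin's exponential embedding [5, 6]. In particular, Gottfried and Grosskinsky treat unequal feedback functions and the number of steps won by a losing colour [7, 8], and Iyer allows independent random feedback values [9]. These results do not cover the real model, whose weights are running maxima and hence strongly dependent.

Here we show that the real model is exactly solvable. The solution confirms the two transition points and the high-noise exponent of [4], but it changes the optimum. The value $1/\lambda^+$ is the smallest noise that prevents trapping in the worse choice, yet the cumulative loss there is unbounded. The best noise is strictly larger and gives a bounded loss.

Section 2 introduces the model and an exact transform valid for all utility distributions. Section 3 treats the noise regimes for exponential utilities, and Section 4 determines the optimal noise. Section 5 discusses other distributions. Technical estimates are proved in the Appendix.

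## 2. Model set-up and exact representation

### 2.1. Decision-making as a random walk

At each time step the agent moves right ($+$) or left ($-$) and receives an independent positive utility with distribution function $F^+$ or $F^-$. Let $X_t^\pm$ count the steps in each direction up to time $t$. Let $\hat U^\pm$ be the largest utility received so far in each direction, initially zero. The next step has probabilities

$$
P^\pm=\frac{e^{\hat U^\pm/T}}{e^{\hat U^+/T}+e^{\hat U^-/T}},\qquad T>0. \tag{1}
$$

We take the mean utilities to satisfy $\mu^+<\mu^-$, so that right steps are mistakes. The expected return per step is

$$
\langle U\rangle_t=\mu^--(\mu^--\mu^+)\frac{R_t(T)}{t},\qquad R_t(T)=\mathbb E X_t^+ . \tag{2}
$$

Maximizing the return thus means minimizing $R_t$. As $t$ grows, $R_t$ increases to a limit $R_\infty\le\infty$.

### 2.2. Connection to Pólya urns

We use Rubin's embedding with random rates. Give each choice its own independent sequence of utilities, with running maxima $M_0=0,M_1,M_2,\dots$, and independent unit exponential variables $\eta_0,\eta_1,\dots$. Define its *clock* by

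$$
S_k=\sum_{n=0}^{k-1}\eta_n e^{-M_n/T},\qquad \tau=\lim_{k\to\infty}S_k,\qquad N(s)=\#\{k\ge1:S_k\le s\}.
$$

The clock rings at the times $S_k$, at current rate $e^{\hat U/T}$. By lack of memory of the exponential distribution, listing the rings of the two clocks in order reproduces (1). Ties have probability zero.

For $1\le k\le t$, the event $X_t^+\ge k$ is the event $S_k^+<S^-_{t-k+1}$. Summing over $k$ gives, for $1\le j<t$,

$$
\sum_{k\le t-j}\Pr(S_k^+<S_j^-)\ \le\ R_t\ \le\ \sum_{k\le t}\Pr(S_k^+<S_t^-). \tag{3}
$$

If $\tau^+<\tau^-$, the agent eventually moves only to the right, and if $\tau^-<\tau^+$ only to the left. If both times are infinite, both choices are made infinitely often.

### 2.3. Long-time behaviour

The law of a clock can be found for any utility distribution.

**Proposition 1.** *For $0<z<1$ and $q>0$,*

$$
\Lambda(z,q):=\sum_{k\ge1}z^{k-1}\,\mathbb E e^{-qS_k}
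=\frac1{1-z}\exp\left\{-\frac1T\int_0^\infty\frac{q\,du}{q+e^{u/T}(1-zF(u))}\right\}. \tag{4}
$$

*Proof.* Let $G(u)$ denote $(1-z)\Lambda$ for a clock whose initial peak is $u$. Conditioning on the first ring gives

$$
(1+qe^{-u/T})\,G(u)=1-z+z\,\mathbb E\,G(\max\{u,U\}).
$$

This equation has at most one bounded solution, because $z<1$ makes it a contraction in the supremum norm. For increasing, absolutely continuous $G$ with $G(\infty)=1$, its right side equals $1-z\int_u^\infty FG'$. Both sides then tend to one at infinity, and their derivatives agree if

$$
\frac{G'(u)}{G(u)}=\frac1T\,\frac{q}{q+e^{u/T}(1-zF(u))}.
$$

Integrating from infinity produces the bounded solution. Setting $u=0$ gives (4). ∎

Multiplying (4) by $1-z$ and letting $z\uparrow1$ gives

$$
\mathbb Ee^{-q\tau}=\exp\left\{-\frac1T\int_0^\infty\frac{q\,du}{q+e^{u/T}(1-F(u))}\right\}. \tag{5}
$$

Now set

$$
J=\int_0^\infty\frac{du}{1+e^{u/T}(1-F(u))}. \tag{6}
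$$

If $J<\infty$, then (5) tends to one as $q\downarrow0$, so $\tau<\infty$ almost surely. If $J=\infty$, then (5) vanishes at $q=1$, so $\tau=\infty$ almost surely. The first ring of the competing clock can be arbitrarily late. Hence **a choice traps the agent with positive probability if and only if its integral $J$ is finite**.

### 2.4. Exponential utilities and the homogeneous case

Let $F(u)=1-e^{-\lambda u}$ and $\theta=1/(\lambda T)$. Put $x=e^{-\lambda u}$ in (4), and write $D(x)=1-z+zx+qx^\theta$. The exponent in (4) becomes $-\int_0^1(D'-z)/D\,dx$, so

$$
\Lambda(z,q)=\frac1{1+q}\exp\int_0^1\frac{z\,dx}{1-z+zx+qx^\theta}. \tag{7}
$$

There are three cases.

*Case $\theta>1$.* Evaluating (5) gives

$$
\mathbb Ee^{-q\tau}=(1+q)^{-a},\qquad a=\frac1{1-\lambda T}. \tag{8}
$$

Thus $\tau$ has the gamma distribution with shape $a$ and unit scale. Grouped by records, $\tau$ is an instance of the classical gamma perpetuity [10].

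*Case $\theta=1$.* Here $\Lambda=(1+q)^{-1}[(1+q)/(1-z)]^{z/(z+q)}$. The coefficients $\mathbb Ee^{-qS_k}$ decrease in $k$, so Karamata's Tauberian theorem [11, XIII.5] gives

$$
\mathbb Ee^{-qS_k}\sim\frac{[(1+q)k]^{-q/(1+q)}}{\Gamma(1/(1+q))}. \tag{9}
$$

*Case $\theta<1$.* Define

$$
b=\frac{1}{1-\theta},\qquad c=b-1=\frac1{\lambda T-1}.
$$

Letting $z\uparrow1$ in (7) gives $\Lambda(1,q)=q^{-1}(1+1/q)^c$. This is the Laplace–Stieltjes transform of $\mathbb EN(s)$. Therefore

$$
\mathbb EN(s)=f_c(s):=e^{-s}\sum_{n\ge0}\frac{(c+2)_n}{n!\,(n+1)!}s^{n+1},
\qquad f_c(s)\sim\frac{s^b}{\Gamma(b+1)}\quad(s\to\infty), \tag{10}
$$

where $(x)_n$ is the rising factorial. The series is verified by transforming term by term. The asymptotic form follows from the Tauberian theorem.

We also need the behaviour of $S_k$ for large $k$. Let $\mathcal Y(y)$ be the height of the lowest point in $[0,y]\times(0,\infty)$ of a unit-rate planar Poisson process. For $\theta<1$, set $Z_\theta=\int_0^1\mathcal Y(y)^\theta dy$.

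**Lemma 2.**

1. *If $\theta>1$, then for each $\delta>0$ the probability $\Pr(\tau-S_k>\delta)$ decays faster than every power of $k$.*
2. *If $\theta=1$, then $S_k/\ln k\to1$ in probability.*
3. *If $\theta<1$, then $S_k/k^{1-\theta}\to Z_\theta$ in distribution.*

*In the last two cases, every positive moment of the rescaled variable is bounded in $k$.*

The proof is in Appendix A.

The lemma explains the finite width of the velocity distribution found in [2] for identical choices with $\lambda T>1$. Apply it to $\{X_t^+\ge k\}=\{S_k^+<S_{t-k+1}^-\}$ with $k=\lceil yt\rceil$. This gives

$$
\frac{X_t^+}{t}\ \longrightarrow\ \frac{(Z^-)^b}{(Z^+)^b+(Z^-)^b}
$$

in distribution, where $Z^\pm$ are independent copies of $Z_\theta$. The limit is not constant, since $Z_\theta\ge\mathcal Y(1)^\theta$ is unbounded.

## 3. Heterogeneous decisions with exponential utilities

### 3.1. Expected number of mistakes

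Let $\lambda^+>\lambda^-$ and $T^\pm=1/\lambda^\pm$. Wherever they are positive, write

$$
a^\pm=\frac1{1-\lambda^\pm T},\qquad a=a^-,\qquad c=\frac1{\lambda^+T-1},\qquad b=c+1\ \ (T>T^+).
$$

**Theorem 3.** *In the real model, as $t\to\infty$:*

| Noise | Behaviour of $R_t$ |
|---|---|
| $T<T^+$ | $R_t\sim I_{1/2}(a^+,a^-)\,t$ |
| $T=T^+$ | $R_t\sim\dfrac{1}{\Gamma(a)}\sqrt{\dfrac{2t}{\pi}}\left(\dfrac{\ln t}{4}\right)^{a-1}$ |
| $T^+<T<T^-$ | $R_t\uparrow a\,2^{c}\,{}_2F_1(-c,1-a;2;\tfrac12)<\infty$ |
| $T=T^-$ | $R_t\sim\dfrac{(\ln t)^b}{\Gamma(b+1)}$ |
| $T>T^-$ | $R_t\sim\dfrac{\mathbb E Z_{\theta^-}^{\,b}}{\Gamma(b+1)}\,t^{\nu}$, with $\nu=\dfrac{\lambda^+(\lambda^-T-1)}{\lambda^-(\lambda^+T-1)}$ |

*Here $I_x$ is the regularized incomplete beta function. The probability of being trapped in the worse choice is $I_{1/2}(a^+,a^-)$ for $T<T^+$ and zero otherwise.*

### 3.2. Three noise regimes

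We prove the theorem regime by regime.

#### 3.2.1. Low noise

For $T<T^+$, the times $\tau^\pm$ are independent gamma variables by (8). Thus $\tau^+/(\tau^++\tau^-)$ has the beta distribution with parameters $(a^+,a^-)$, and

$$
\Pr(\tau^+<\tau^-)=I_{1/2}(a^+,a^-).
$$

The fraction $X_t^+/t$ converges to the indicator of this event, which gives the first row. For $T\ge T^+$ we have $\tau^+=\infty$, so the worse choice cannot trap the agent.

Now let $T=T^+$. For fixed $\delta\ge0$ we claim that

$$
\Pr(S_k^++\delta<\tau^-)\sim\frac{e^{-\delta}}{\sqrt{2\pi k}}\,\frac{(\tfrac14\ln k)^{a-1}}{\Gamma(a)}. \tag{11}
$$

Write $\Pr(\tau^->s)=e^{-s}\Psi(s)$. The function $\Psi$ is continuous, and $\Psi(s)\sim s^{a-1}/\Gamma(a)$. Let $Q_k$ be the probability measure obtained by weighting with $e^{-S_k^+}$. The left side of (11) equals

$$
e^{-\delta}\ \mathbb Ee^{-S_k^+}\ \mathbb E_{Q_k}\Psi(S_k^++\delta).
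$$

By (9), $\mathbb Ee^{-S_k^+}\sim(2\pi k)^{-1/2}$, and for each fixed $|\epsilon|<1$,

$$
\mathbb E_{Q_k}e^{\epsilon S_k^+}=O\big(k^{\epsilon/(4-2\epsilon)}\big).
$$

Markov's inequality with small $\epsilon$ of either sign shows that $S_k^+/\ln k\to1/4$ in $Q_k$-probability. Taking $\epsilon=1/2$ gives $Q_k(S_k^+>y\ln k)\le Ck^{-y/3}$ for $y\ge1$. All moments of $S_k^+/\ln k$ under $Q_k$ are therefore bounded, and (11) follows.

The upper bound in (3) is at most $\sum_{k\le t}\Pr(S_k^+<\tau^-)$. For $0<\delta<1$ and $j=\lceil\delta t\rceil$, the lower bound gives

$$
R_t\ge\sum_{k\le t-j}\Pr(S_k^++\delta<\tau^-)-t\Pr(\tau^--S_j^->\delta).
$$

The last term tends to zero by Lemma 2. Summing (11) and then letting $\delta\downarrow0$ proves the second row.

#### 3.2.2. Intermediate noise

For $T^+<T<T^-$, only the better clock explodes. The total number of mistakes is $N^+(\tau^-)$. By independence, (8) and (10),

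$$
R_\infty=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-s}f_c(s)\,ds
=\frac{a}{2^{a+1}}\,{}_2F_1(c+2,a+1;2;\tfrac12). \tag{12}
$$

Euler's transformation turns this into the third row:

$$
R_\infty=a\,2^c\sum_{n\ge0}\binom cn\binom{a-1}n\frac{2^{-n}}{n+1}. \tag{13}
$$

The sum terminates if $a$ or $c$ is an integer.

#### 3.2.3. High noise

For $T=T^-$, put $g_t=\ln t$ and $Z=1$. For $T>T^-$, put $g_t=t^{1-\theta^-}$ and $Z=Z_{\theta^-}$. In both cases $g_t^b=o(t)$, because $\theta^->\theta^+$. Lemma 2 and (10) give

$$
\mathbb Ef_c(S_j^-)\sim\frac{\mathbb EZ^b}{\Gamma(b+1)}\,g_j^b. \tag{14}
$$

Define $H_L(s)=\sum_{k>L}\Pr(S_k^+\le s)$. Then (3) yields

$$
\mathbb Ef_c(S_j^-)-\mathbb EH_{t-j}(S_j^-)\le R_t\le\mathbb Ef_c(S_t^-).
$$

Appendix B proves that, for $s\ge1$ and $L\ge2$,

$$
H_L(s)\le Cs^b\,\omega(s^b/L), \tag{15}
$$

where $\omega$ is bounded and tends to zero at zero. For $s<1$ we use $H_L(s)\le H_L(1)$.

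Take $j=\lfloor(1-\delta)t\rfloor$. The moment bounds of Lemma 2 and $g_t^b=o(t)$ then give $\mathbb EH_{t-j}(S_j^-)=o(g_t^b)$. Using (14) and letting $\delta\downarrow0$ proves the last two rows, since $b(1-\theta^-)=\nu$. ∎

By (2), the return approaches its limit as $t^{\nu-1}$ when $T>T^-$. This is the exponent predicted in [4].

## 4. Optimization of expected returns

### 4.1. The optimal noise

Every $T\ge T^+$ gives the same limiting return $1/\lambda^-$. The optimum is therefore decided by the correction in (2).

**Theorem 4.** *On $(T^+,T^-)$, the function $\ln R_\infty$ is strictly convex in $\ln T$ and has a unique minimizer $T^*$. If $T_t$ is any noise level maximizing $\langle U\rangle_t$, then*

$$
T_t\to T^*\in\left(\frac1{\lambda^+},\frac1{\lambda^-}\right),\qquad
\max_T\langle U\rangle_t=\frac1{\lambda^-}-\left(\frac1{\lambda^-}-\frac1{\lambda^+}\right)\frac{R_\infty(T^*)+o(1)}t .
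$$

For example, take $(\lambda^+,\lambda^-)=(2,1)$, as in [4]. The finite sums (13) give

$$
R_\infty(2/3)=66,\qquad R_\infty(3/4)=44,\qquad R_\infty(4/5)\approx46.6 .
$$

Hence $2/3<T^*<4/5$. At $T=3/4$ the agent makes 44 mistakes on average over its entire history. At the previously proposed optimum $T=1/2$, the mean number grows as $\sqrt{t/(8\pi)}\,\ln t$.

### 4.2. Convexity

Write $f=f_c$, use primes for derivatives in $s$, and define

$$
p=\frac{sf'}f,\qquad h=\partial_c\ln f,\qquad r=\partial_cp=sh'.
$$

Appendix C proves the following inequalities.

**Lemma 5.** *For $s,c>0$, the function $f$ is log-concave in $s$, and*

$$
1\le p\le b,\qquad p'\ge0,\qquad 0\le cr\le p-1,\qquad h\ge r,\qquad \partial_ch\ge-h/b .
$$

Let $\phi(a,c)$ be the logarithm of (12). Let $\mathbb E_*$ denote expectation under the density proportional to $s^{a-1}e^{-s}f(s)$, and set

$$
\bar p=\mathbb E_*p,\qquad \bar r=\mathbb E_*r,\qquad m=\mathbb E_*s,\qquad A=a(a-1),\qquad B=bc.
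$$

With dots denoting derivatives in $\ln T$,

$$
\dot a=A,\qquad \ddot a=(2a-1)A,\qquad \dot c=-B,\qquad \ddot c=(2c+1)B.
$$

Differentiating (12) twice gives

$$
\ddot\phi=(2a-1)A\,\phi_a+\big[(2c+1)B\,\mathbb E_*h+B^2\mathbb E_*\partial_ch\big]
+\operatorname{Var}_*(A\ln s-Bh)-A^2\psi'(a), \tag{16}
$$

where $\psi$ is the digamma function. We bound the four terms separately.

*The variance.* Put $\chi=s-a-p$. Integration by parts gives $\mathbb E_*[G\chi]=\mathbb E_*[sG']$ for each function $G$ used below. The boundary terms vanish because $s^ae^{-s}f(s)$ decays as a power at zero and exponentially at infinity.

Taking $G=1$ gives $\mathbb E_*\chi=0$, that is, $m=a+\bar p$. Taking $G=\chi$ gives $\mathbb E_*\chi^2=\mathbb E_*(s-sp')\le m$. Taking $G=A\ln s-Bh$ and applying Cauchy–Schwarz, as in the Cramér–Rao inequality, gives

$$
\operatorname{Var}_*(A\ln s-Bh)\ge\frac{(A-B\bar r)^2}{m}\ge\frac{A^2-2AB\bar r}{m}.
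$$

*The first term.* The function $\phi$ is concave in $a$, by a standard total-positivity argument (cf. [12]). Indeed, for an independent gamma variable $\gamma_\epsilon$ of shape $\epsilon$,

$$
e^{\phi(a+\epsilon,c)-\phi(a,c)}=\mathbb E_*\left[\frac{\mathbb Ef(s+\gamma_\epsilon)}{f(s)}\right].
$$

The ratio inside is nonincreasing in $s$ by log-concavity. The law of $s$ under $\mathbb E_*$ increases stochastically with $a$. The increments of $\phi$ are therefore nonincreasing in $a$, and

$$
\phi_a\ge\phi(a+1,c)-\phi(a,c)=\ln\frac ma\ge1-\frac am=\frac{\bar p}m .
$$

*The bracket.* By Lemma 5, it is at least $(2c+1-c)B\,\mathbb E_*h\ge bB\bar r$.

*The last term.* We have $\psi'(a)=\sum_{n\ge0}(a+n)^{-2}<1/(a-\tfrac12)$, and $A<(a-\tfrac12)^2$. Hence $A^2\psi'(a)\le A(a-\tfrac12)$.

Substituting these bounds in (16),

$$
\ddot\phi\ge\frac{(2a-1)A\bar p+A^2}{m}-B\bar r\left(\frac{2A}m-b\right)-A\left(a-\tfrac12\right).
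$$

Lemma 5 gives $0\le B\bar r\le b(\bar p-1)$. Also $b(2A/m-b)\le A^2/m^2$ and $A/m\le a-1$. Therefore

$$
B\bar r\left(\frac{2A}m-b\right)\le(\bar p-1)(a-1)\frac Am .
$$

Using $m=a+\bar p$ and collecting terms, we obtain

$$
\ddot\phi\ge\frac{A}{2m}\,(a+\bar p-2)>0, \tag{17}
$$

because $a>1$ and $\bar p\ge1$. This proves strict convexity.

### 4.3. Finite horizons

By dominated convergence, $R_t$ is continuous in $T$ and extends continuously to $[0,\infty]$. Its value at both ends is $t/2$: at $T=0$ the agent repeats its first step, and at $T=\infty$ all steps are fair.

The increasing limit $R_\infty$ is thus lower semicontinuous on a compact interval, so it attains its minimum. By Theorem 3 it is finite exactly on $(T^+,T^-)$. By (17) the minimizer $T^*$ is unique.

Suppose $T_t\to T'$ along a subsequence. For every fixed $t_0$, along that subsequence,

$$
R_{t_0}(T')=\lim R_{t_0}(T_t)\le\liminf R_t(T_t)\le\limsup R_t(T_t)\le R_\infty(T^*).
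$$

Letting $t_0\to\infty$ shows that $T'=T^*$ and $R_t(T_t)\to R_\infty(T^*)$. Together with (2), this completes the proof of Theorem 4. ∎

### 4.4. More than two choices

Consider $K$ choices with weights $e^{\hat U^i/T}$ and exponential rates $\lambda_1<\lambda_2\le\dots\le\lambda_K$. The cumulative loss is $\sum_{i\ge2}(1/\lambda_1-1/\lambda_i)\,\mathbb EX_t^i$.

For $1/\lambda_2<T<1/\lambda_1$, only clock 1 explodes. The loss then increases to

$$
\sum_{i\ge2}\left(\frac1{\lambda_1}-\frac1{\lambda_i}\right)a\,2^{c_i}\,{}_2F_1(-c_i,1-a;2;\tfrac12),
\qquad a=\frac1{1-\lambda_1T},\quad c_i=\frac1{\lambda_iT-1}. \tag{18}
$$

For all other $T$ the limiting loss is infinite:

- If $T<1/\lambda_2$, choice 2 traps the agent with positive probability.
- If $T=1/\lambda_2$, then $\tau^1\ge\eta_0^1$ gives $\mathbb EX_\infty^2\ge\sum_k\mathbb Ee^{-S_k^2}=\infty$, by (9).
- If $T\ge1/\lambda_1$, no clock explodes and every choice is made infinitely often.

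Each term of (18) is strictly convex in $\ln T$ by (17). The argument of Section 4.3 therefore applies. For every $K$, the optimal noise converges to the unique minimizer of (18) in $(1/\lambda_2,1/\lambda_1)$.

## 5. Discussion

The noise that just prevents trapping in the worse choice is smaller than the noise that maximizes returns. At $T^+$ the agent always escapes, but the number of mistakes it makes before doing so has infinite mean. At $T^-$ the better choice stops trapping the agent. The unique optimum lies between these two points.

The value $T^+$ is not asymptotically optimal in the simplified model either. Its clocks have deterministic rates $\max(n,1)^{\theta^\pm}$. At $T=T^+$,

$$
R_\infty\ge\sum_k\mathbb Ee^{-S_k^+}=\sum_k\frac1{2k}=\infty.
$$

For $T^+<T<T^-$, Markov's inequality gives $R_\infty\le\mathbb Ee^{\tau^-/2}\sum_k\mathbb Ee^{-S_k^+/2}$. The first factor is a convergent product, and the summands decay as a stretched exponential. So $R_\infty$ is finite, and the correction of order $\ln t/t$ conjectured in [4] for this regime does not persist at long times.

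Criterion (6) also settles when trapping occurs for other utilities. With power-law tails, the agent is almost surely trapped at every noise level. With bounded or Gaussian tails, it is never trapped permanently. This proves the trapping classification proposed in [2].

It was conjectured in [4] that only pure exponential utilities give a robust optimal noise. The optimum in fact stays in a fixed interval whenever $\mu^+<\mu^-$ and

$$
-u^{-1}\ln(1-F^\pm(u))\to\lambda^\pm,\qquad \lambda^+>\lambda^->0,
$$

as happens for gamma utilities. To see this, fix $T\in(T^+,T^-)$. Choose $\tilde\lambda^+<\lambda^+$ and $\tilde\lambda^->\lambda^-$ with $\tilde\lambda^-T<1<\tilde\lambda^+T$. For some constant $\kappa$, the utilities can be coupled to exponential ones of these rates so that $U^+\le\tilde U^++\kappa$ and $U^-\ge\tilde U^--\kappa$. Then

$$
R_\infty\le\mathbb Ef_{\tilde c}\big(e^{2\kappa/T}\tilde\tau^-\big)<\infty .
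$$

Outside $[T^+,T^-]$, criterion (6) gives $R_\infty=\infty$. By the argument of Section 4.3, the optimal returns have bounded cumulative loss, and $T_t$ accumulates only at minimizers of $R_\infty$ in $[T^+,T^-]$.

We have not proved uniqueness of the minimizer for this wider class. The drift of the optimum for Gaussian and Pareto utilities, and the effect of adding the "end" part of the peak-end rule, also remain open.

## Appendix

### A. Proof of Lemma 2

The variable $Y_n=e^{-\lambda M_n}$ is the minimum of $n$ independent uniform variables, with $Y_0=1$, and $S_k=\sum_{n<k}\eta_nY_n^\theta$. Sums of partial minima are a classical subject [13]. For $\rho>0$,

$$
\mathbb EY_n^\rho=\frac{\Gamma(\rho+1)\,n!}{\Gamma(n+\rho+1)}\le C_\rho(n+1)^{-\rho}.
$$

Minkowski's inequality then gives, for $\rho\ge1$,

$$
\|S_k-S_j\|_\rho\le C_{\rho,\theta}\sum_{j\le n<k}(n+1)^{-\theta}. \tag{A.1}
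$$

This proves the moment bounds. With Markov's inequality it also proves part 1.

For part 2, (9) with sufficiently small $q$ gives

$$
\Pr(S_k<(1-\delta)\ln k)\le k^{q(1-\delta)}\mathbb Ee^{-qS_k}\to0.
$$

Since $\mathbb ES_k=\sum_{n<k}(n+1)^{-1}\sim\ln k$, convergence in probability follows.

For part 3, replacing every $\eta_n$ by one changes $S_k$ by a variable of mean square $\sum_{n<k}\mathbb EY_n^{2\theta}=o(k^{2-2\theta})$. The functional limit theorem for extremes [14, Section 4.4] states that $y\mapsto kY_{\lfloor ky\rfloor}$ converges to $\mathcal Y$ in the Skorokhod topology on $(0,\infty)$. Hence

$$
\int_\delta^1(kY_{\lfloor ky\rfloor})^\theta dy\to\int_\delta^1\mathcal Y(y)^\theta dy
$$

in distribution. The integrals over $(0,\delta)$ have mean $O(\delta^{1-\theta})$, uniformly in $k$ and in the limit. Letting $\delta\downarrow0$ completes the proof. ∎

### B. Proof of (15)

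Let $\theta<1$, $0<q\le1$ and $\epsilon=(1-z)q^{-b}$. The integrand in (7) satisfies

$$
\frac z{1-z+zx+qx^\theta}\ge\frac1{1-z+x+qx^\theta}-\frac{1-z}{x+qx^\theta}.
$$

The last term integrates to $(1-z)b\ln(1+1/q)\le b\epsilon$. Substituting $x=q^by$ in the remaining difference gives

$$
\ln\frac{\Lambda(1,q)}{\Lambda(z,q)}\le b\epsilon+\int_0^\infty\left[\frac1{y+y^\theta}-\frac1{\epsilon+y+y^\theta}\right]dy .
$$

Let $\omega(\epsilon)$ be the smaller of one and the right side. It tends to zero as $\epsilon\downarrow0$ by dominated convergence, and $1-\Lambda(z,q)/\Lambda(1,q)\le\omega(\epsilon)$.

Take $q=1/s$ and $z=1-1/L$. Then $z^{k-1}\le e^{-1}$ for $k>L$, and $\Pr(S_k\le s)\le e\,\mathbb Ee^{-qS_k}$. Thus

$$
H_L(s)\le\frac{e}{1-e^{-1}}\big[\Lambda(1,q)-\Lambda(z,q)\big].
$$

Finally $\Lambda(1,1/s)=s(1+s)^c\le2^cs^b$, which proves (15). ∎

### C. Proof of Lemma 5

Comparing coefficients in (10) shows that $s(f''+f')=bf$. The functions $p$ and $h$ are smooth at zero, with $p(0)=1$ and $h(0)=0$. The equation for $f$ and its derivative in $c$ give

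$$
sp'=p(1-p)+s(b-p),\qquad sr'+(2p-1+s)r=s. \tag{A.2}
$$

We use one comparison principle repeatedly. Suppose $v$ is smooth on $[0,\infty)$ and satisfies $sv'+\kappa v=\sigma$, with $\kappa$ continuous, $\kappa(0)>0$ and $\sigma\ge0$. Then $v\ge0$. Indeed, multiplying $v$ by $\exp\int_1^s\kappa(y)\,dy/y$ gives a nondecreasing function that vanishes at zero.

Put $w=h'=r/s$. Equations (A.2) and their derivatives in $s$ give the following table. In each row, $\sigma\ge0$ either directly or by the earlier rows.

| $v$ | $\kappa$ | $\sigma$ |
|---|---|---|
| $p-1$ | $p+s$ | $cs$ |
| $b-p$ | $p+s$ | $cp$ |
| $p'$ | $2p+s$ | $b-p$ |
| $p-sp'$ | $2p-1+s$ | $p^2+sp$ |
| $w$ | $2p+s$ | $1$ |
| $-w'$ | $2p+1+s$ | $(2p'+1)w$ |
| $p-1-cr$ | $2p-1+s$ | $(p-1)^2$ |

All the functions in the first column are therefore nonnegative. The fourth row gives $(\ln f)''=(sp'-p)/s^2\le0$. The sixth shows that $h$ is concave, so $h\ge sh'=r$. The other rows give the stated bounds on $p$, $p'$ and $r$.

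For the last inequality, use the terms of the positive series (10) as weights on $n$, and let $\ell_n=\sum_{j<n}(c+2+j)^{-1}$. Then $h=\langle\ell_n\rangle$. Since $\partial_c\ell_n\ge-\ell_n/b$,

$$
\partial_ch=\operatorname{Var}(\ell_n)+\langle\partial_c\ell_n\rangle\ge-h/b. \qquad ∎
$$
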